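\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\nc}{\newcommand}
\nc{\ssec}{\subsection}
\nc{\sssec}{\subsubsection}
\nc{\fg}{\mathfrak{g}}
\nc{\fh}{\mathfrak{h}}
\nc{\fb}{\mathfrak{b}}
\nc{\fn}{\mathfrak{n}}
\nc{\fk}{\mathfrak{k}}
\nc{\fc}{\mathfrak{c}}
\nc{\fm}{\mathfrak{m}}
\nc{\Sl}{\mathfrak{sl}}
\nc{\hfg}{\widehat{\fg}}
\nc{\bC}{\mathbb{C}}
\nc{\bZ}{\mathbb{Z}}
\nc{\bQ}{\mathbb{Q}}
\nc{\bM}{\mathbb{M}}
\nc{\bU}{\mathbb{U}}
\nc{\bone}{\mathbf{1}}
\nc{\cZ}{\mathcal{Z}}
\nc{\cR}{\mathcal{R}}
\nc{\cO}{\mathcal{O}}
\nc{\cC}{\mathcal{C}}
\nc{\Op}{\mathrm{Op}}
\nc{\ord}{\mathrm{ord}}
\nc{\Eu}{\mathrm{Eu}}
\nc{\modd}{\text{-}\mathrm{mod}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
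\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Jet algebras and critical level representations over irregular opers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\fg$ be a simple complex Lie algebra and let $\fg_n=\fg[t]/t^n$, where $n\geq 2$. Kamgarpour proved that a $\fg_n$-module with a central character induces to a critical level module whose support lies in a fibre of the higher residue map on opers. We determine the simple modules for which the support is the whole fibre. We then show that induction gives an equivalence between $\fg_n$-modules and critical level modules over that fibre, integrable for the $n$th congruence subgroup, if and only if the residue satisfies an explicit transversality condition. This condition holds outside codimension two. We also compute the endomorphism algebras of the universal induced module and of all generalized Verma modules. These results come from one comparison theorem, valid for every Moy--Prasad subalgebra of positive depth.
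\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the local geometric Langlands program of Frenkel and Gaitsgory \cite{FG1}, an oper $\sigma$ on the punctured disk is studied through the category of critical level modules with central character $\sigma$. A basic problem is to describe the objects of this category which are integrable for a given compact open subgroup. For opers with regular singularity, and the spherical or Iwahori subgroup, such descriptions are given in \cite{FG2} and \cite{FG3}.

For irregular opers one has to use deeper subgroups. Kamgarpour \cite{K} showed that induction from the jet algebra $\fg_n$ is compatible with the centres on the two sides, which gives an upper bound for the support of an induced module. In this paper we decide when the bound is attained, and we lift the compatibility of centres to an equivalence of categories. We also find the exact set of central characters for which the equivalence holds.

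\ssec{Recollections on the two centres}

\sssec{Notation}
Let $\fg=\fn^-\oplus\fh\oplus\fn$ be a simple complex Lie algebra of rank $\ell$, with adjoint group $G$ and Weyl group $W$. Put $\fb=\fh\oplus\fn$, and let $\rho$ be half the sum of the positive roots. We identify $\fg$ with $\fg^*$ by an invariant form $(\,,)$. Homogeneous generators $P_i$ of $\bC[\fg]^G$, of degrees $d_i$, give the adjoint quotient map
\[
P=(P_1,\dots,P_\ell):\fg\to\fc:=\fh^*/W\simeq\bC^\ell .
\]
An element of $\fg$ is \emph{regular} if its centralizer has dimension $\ell$, and \emph{non-regular} otherwise. For a scheme $Y$, we write $Y_n$ for the scheme of its $\bC[t]/t^n$-points. Thus a point of $\fc_n$ has the form $\chi=\chi_0+\chi_1t+\dots+\chi_{n-1}t^{n-1}$ with $\chi_k\in\bC^\ell$. \emph{Throughout the paper, $n\geq 2$.}

\sssec{Jet algebras}\label{sss:HC}
We identify $\fg_n^*$ with $\fg_n$, and $\fh_n^*$ with $\fh_n$, using the coefficient of $t^{n-1}$ in $(\,,)$. Let $\varpi:\fh_n^*\to\fc_n$ be the natural map; it is dominant but not surjective. For $\Lambda\in\fh_n^*$, let $V(\Lambda)=\Ind_{\fb_n}^{\fg_n}\Lambda$ be the Verma module. By work of Ra\"is and Tauvel \cite{RT} and Geoffriau \cite{Ge} (see \cite[\S1]{K}), there is an isomorphism $\cZ(\fg_n)\simeq\bC[\fc_n]$ under which the centre $\cZ(\fg_n)$ of $U(\fg_n)$ acts on $V(\Lambda)$ through $\varpi(\Lambda+\rho_n)$. Here $\rho_n(ht^j)=n\rho(h)\delta_{j,0}$.

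\sssec{Opers and the higher residue}
Let $\hfg$ be the affine Kac--Moody algebra of $\fg$ at the critical level. All $\hfg$-modules are smooth, with the central element $\bone$ acting as the identity. Feigin and Frenkel \cite{FF} identify the centre $\cZ$ of the completed enveloping algebra with $\bC[\Op]$, where $\Op$ is the ind-scheme of opers on the punctured disk for the Langlands dual Lie algebra. We normalize this identification as in \cite{K}.

The opers with singularity of order at most $n$ form a subscheme $\Op^{\ord_n}$. They are represented by operators $\partial_t+t^{-n}(p_{-1}+u(t))$, where $p_{-1}$ is principal nilpotent and $u(t)$ is a power series with values in the dual Borel subalgebra. Taking the class of $p_{-1}+u(t)$ modulo $t^n$ defines the higher residue $\Res_n:\Op^{\ord_n}\to\fc_n$ of \cite{K}. Let $\chi\mapsto\chi^-$ be the involution of $\fc_n$ induced by $-1$ on $\fh^*$, and put
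\[
\Op_\chi:=\Res_n^{-1}(\chi^-).
\]
This is an infinite dimensional affine space. For a $\fg_n$-module $V$, let $\bM(V)=\Ind_{\fg[[t]]\oplus\bC\bone}^{\hfg}V$.

\begin{thm}[{\cite[Theorem 4]{K}}]\label{t:K}
If $V$ has central character $\chi=\varpi(\Lambda)$, then $\cZ$ acts on $\bM(V)$ through $\bC[\Op_\chi]$.
\end{thm}

As is implicit in \cite{K}, the same then holds for every $\chi\in\fc_n$; see \S\ref{sss:dictionary}.

\ssec{Support and equivalence theorems}

\sssec{Singular modules}
The abelian ideal $\fg t^{n-1}$ generates a copy of $\bC[\fg]$ in $U(\fg_n)$. Let $I\subset\bC[\fg]$ be the ideal of the set of non-regular elements. We call a $\fg_n$-module \emph{singular} if each of its vectors is killed by a power of $I$. For example, modules inflated from $\fg_{n-1}$ are singular, whereas Verma modules never are (\S\ref{sss:Verma}). For an oper $\sigma$, with maximal ideal $\fm_\sigma\subset\cZ$, put $\bM(V)_\sigma=\bM(V)/\fm_\sigma\bM(V)$.

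\begin{thm}\label{t:support}
Let $V$ be a $\fg_n$-module with central character $\chi\in\fc_n$.
\begin{enumerate}
\item[(i)] If $V$ is not singular, then the annihilator of $\bM(V)$ in $\cZ$ is exactly the ideal of $\Op_\chi$, and $\bM(V)_\sigma\neq0$ for every $\sigma\in\Op_\chi$.
\item[(ii)] If $V$ is simple and singular, then $\bM(V)$ is scheme-theoretically supported on a hyperplane of $\Op_\chi$.
\end{enumerate}
\end{thm}

\sssec{Transversal residues}
We call $\chi\in\fc_n$ \emph{transversal} if there is no non-regular $\xi\in\fg$ such that
\[
P(\xi)=\chi_0\qquad\text{and}\qquad\chi_1\in\operatorname{im}(dP_\xi).
\]
Let $\cC_\chi$ be the category of $\hfg$-modules on which $\cZ$ acts through $\bC[\Op_\chi]$, and in which every vector is killed by all sufficiently long products of elements of $t^n\fg[[t]]$. The second condition is integrability for the $n$th congruence subgroup. For $\sigma\in\Op_\chi$, let $\cC_\sigma\subset\cC_\chi$ consist of the modules killed by $\fm_\sigma$. Write $\Gamma M$ for the space of $t^n\fg[[t]]$-invariants in $M$, and $U(\fg_n)_\chi$ for the central quotient of $U(\fg_n)$ at $\chi$. The following is our main result.

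\begin{thm}\label{t:main}
For $\chi\in\fc_n$, the following conditions are equivalent.
\begin{enumerate}
\item[(a)] The point $\chi$ is transversal.
\item[(b)] The algebra $U(\fg_n)_\chi$ has no nonzero singular module.
\item[(c)] The functor $\Gamma:\cC_\chi\to\big(U(\fg_n)_\chi\otimes\bC[\Op_\chi]\big)\modd$ is an equivalence.
\end{enumerate}
When they hold, $\Gamma\bM(V)=V\otimes\bC[\Op_\chi]$ for every $U(\fg_n)_\chi$-module $V$, and for every $\sigma\in\Op_\chi$ the functor
\[
U(\fg_n)_\chi\modd\longrightarrow\cC_\sigma,\qquad V\mapsto\bM(V)_\sigma,
\]
is an equivalence, with inverse $\Gamma$.
\end{thm}

In particular, for transversal $\chi$, the simple objects of $\cC_\sigma$ are the modules $\bM(V)_\sigma$ with $V$ simple, and $\cC_\sigma$ depends only on the higher residue of $\sigma$.

\sssec{}
Let $\Delta\in\bC[\fc]$ be the discriminant. Up to a scalar, $\Delta(P(\xi))$ is the sum of the principal minors of $\ad\xi$ of size $\dim\fg-\ell$. At a non-regular element the rank of $\ad\xi$ is at most $\dim\fg-\ell-2$, so $\Delta\circ P$ and its differential vanish there. Hence $\chi$ is transversal whenever $\Delta(\chi)\not\equiv0\bmod t^2$. Since $\Delta$ is reduced, this holds outside a subset of codimension two in $\fc_n$.

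A transversal point need not lie in the image of $\varpi$. For $\Sl_2$, transversality means $(\chi_0,\chi_1)\neq(0,0)$. Thus every irregular oper for $\Sl_2$, of integral or half-integral slope, has transversal residue when $n$ is the order of its singularity.

\ssec{Generalized Verma and Whittaker modules}

\sssec{Endomorphisms}
Let $\bU_n=\bM(U(\fg_n))$ be the universal induced module, and let $\bM(\Lambda)=\bM(V(\Lambda))$ be the generalized Verma module of \cite{K}. The next result needs no genericity assumption.

\begin{thm}\label{t:end}
The following natural maps are isomorphisms:
\begin{enumerate}
\item[(i)] $U(\fg_n)^{\mathrm{op}}\otimes_{\cZ(\fg_n)}\bC[\Op^{\ord_n}]\to\End_{\hfg}(\bU_n)$, where the tensor product is formed using $\sigma\mapsto\Res_n(\sigma)^-$;
\item[(ii)] $\bC[\Op_{\varpi(\Lambda+\rho_n)}]\to\End_{\hfg}(\bM(\Lambda))$, for every $\Lambda\in\fh_n^*$.
\end{enumerate}
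\end{thm}

For the counterpart of (ii) when $n=1$, see \cite[\S9.5]{Fr}.

\sssec{Simple quotients}
Suppose that the restriction of $\Lambda$ to $\fh t^{n-1}$ is regular. Then $V(\Lambda)$ is simple \cite{Wi}, and its central character $\chi$ is transversal. By Theorem \ref{t:main}, the module $\bM(\Lambda)_\sigma$ is simple for every $\sigma\in\Op_\chi$. For $\Sl_2$, this is a theorem of Futorny, Guo, Xue and Zhao \cite{FGXZ}, which is the closest precedent for Theorem \ref{t:main} known to us.

We deduce the three theorems from Theorem \ref{t:MP}, in which $t^n\fg[[t]]$ is replaced by any Moy--Prasad subalgebra of positive depth. That theorem also gives an equivalence for opers of any positive slope with regular semisimple leading term (Corollary \ref{c:equiv}). One consequence is that the central quotients of the non-degenerate affine Whittaker module are simple in every type (Corollary \ref{c:Whittaker}). These modules occur in \cite{FGr}. Their simplicity was proved for $\Sl_2$ in \cite{ALZ} and for type A in \cite{CGLW}.

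\sssec{Other related work}
Central supports of modules induced from particular characters are studied by Feigin, Frenkel and Toledano Laredo \cite{FFT}, by Zhu \cite{Zh}, and, for toral data, by Yi \cite{Yi}. Irregular Wakimoto modules were introduced by Fedorov \cite{Fe}. Sun \cite{Su} has recently shown that the natural map from a generalized Verma module to such a module is an isomorphism exactly when the leading weight is regular. In the derived setting, Raskin \cite{Ra} describes the Whittaker category of $\hfg$-modules, and Yang \cite{Ya} relates the modules supported on opers of bounded slope to the category of invariants for a congruence subgroup. Theorem \ref{t:main} describes all the integrable modules themselves, with no highest weight or Whittaker condition, and allows the leading term to be nilpotent.

\sssec{Method and scope}
Estimating the degrees of monomials in central elements is an idea of Beilinson and Drinfeld \cite{BD}, used also in \cite{FFT}, \cite{CK} and \cite{Zh}. The filtration in which $\fg t^j$ has degree $n-1-j$ appears in \cite{Su} and, refined by the length of monomials, in \cite{FGXZ}. We shift it so that the congruence subalgebra acts on the associated graded by derivations, while the relevant central elements become \emph{linear}. By a theorem of Kostant, these linear elements span the kernels of the resulting pairing over the regular locus. The proof then follows the pattern of Kashiwara's lemma and of Skryabin's equivalence, as treated in \cite{GG}.

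The method requires positive depth, so it says nothing about $n=1$. For singular modules we do not determine the support beyond Theorem \ref{t:support}(ii).

\section{Central elements and Moy--Prasad subalgebras}

\ssec{Gradings and weights}

\sssec{}
Fix a rational number $r>0$ and an element $x\in\fh$ on which all roots take rational values. Grade $L=\fg[t,t^{-1}]=\bigoplus_sL_s$ by placing $\fh t^m$ in degree $m$ and $\fg_\alpha t^m$ in degree $m+\alpha(x)$. The cocycle defining $\hfg$ has degree zero. Setting $t=1$ identifies $L_s$ with the eigenspace $\fg(s)$ on which $\exp(2\pi\sqrt{-1}\ad x)$ acts by $\exp(2\pi\sqrt{-1}s)$. Put
\[
\fk=L_{>r},\qquad \Gamma M=M^{\fk},\qquad B=U(L_{\geq0}\oplus\bC\bone)/(\bone-1,\fk).
\]
Then $\Gamma M$ is a $B$-module for every $\hfg$-module $M$. For a $B$-module $V$, let $\bM(V)\simeq U(L_{<0})\otimes V$ be the induced $\hfg$-module. The setting of the introduction is $x=0$, $r=n-1$, where $B=U(\fg_n)$.

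\sssec{}
The subalgebra $\cO=\Sym(L_r)$ of $B$ is the algebra of functions on $X=\fg(-r)$. Let $I\subset\cO$ be the ideal of the set of elements of $X$ which are non-regular in $\fg$. A $B$-module $V$ is \emph{singular} if each vector is killed by a power of $I$. Equivalently, $V_f:=\cO_f\otimes_\cO V$ vanishes for every $f\in I$.

We have $[L_{\geq0},\cO]\subset\cO$ in $B$, so $\ad f$ is locally nilpotent on $B$ for $f\in\cO$. Thus the powers of $f$ form an Ore set, and $V_f$ is again a $B$-module.

\sssec{}
Define the \emph{weight} of an element of $L_s$ to be
\[
w(s)=\begin{cases}0,&0\leq s\leq r,\\ r/2-s,&\text{otherwise.}\end{cases}
\]
The weight of a monomial is the sum of the weights of its factors. All weights lie in a fixed discrete subgroup of $\bQ$, which will index our filtrations.

\sssec{}
The gradient $\nabla P_i:\fg\to\fg$ is $G$-equivariant and homogeneous of degree $d_i-1$. It therefore maps $X$ to $\fg(r-rd_i)$. For $s\in r-rd_i+\bZ$, we regard its restriction to $X$ as an element
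\[
\nabla_{i,s}\in L_s\otimes\cO.
\]
We shall use Kostant's theorem \cite{Ko2}: the vectors $\nabla P_i(\xi)$ centralize $\xi$, and they are linearly independent if and only if $\xi$ is regular. In that case they form a basis of the centralizer.

\ssec{Leading terms of the central elements}

\sssec{}\label{sss:FF}
We need the following form of the Feigin--Frenkel theorem; see \cite[\S4.3]{Fr} and \cite[\S2.2]{K}. Every oper has a canonical representative $\partial_t+p_{-1}+\sum_iv_i(t)p_i$. Write $v_i(t)=\sum_{m\in\bZ}S_{i,m}t^{-m-d_i}$. Then $\cZ$ is a completion of the polynomial algebra on the $S_{i,m}$. The element $S_{i,m}$ has degree $m$ in $t$ and order $d_i$ for the PBW filtration. For a suitable choice of the generators $P_i$, which we now fix, its principal symbol is the function
\begin{equation}\label{eq:symbol}
\xi(t)\mapsto\text{the coefficient of $t^{-m}$ in }P_i(\xi(t)).
\end{equation}
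Here $a\in L$ is viewed as the function sending $\xi(t)$ to the constant term of $(a,\xi(t))$.

Since $S_{i,m}$ commutes with $\fh$, it also has degree $m$ for our grading. We reindex by putting
\[
S_i^{(k)}=S_{i,\,rd_i-k},\qquad k\in rd_i+\bZ.
\]
Choose a homogeneous basis of $L$, ordered compatibly with degree. Then $S_i^{(k)}$ is an infinite linear combination of ordered monomials
\begin{equation}\label{eq:monomial}
a_1\cdots a_p,\qquad a_j\in L_{s_j},\quad s_1\leq\dots\leq s_p,\quad p\leq d_i,
\end{equation}
of which only finitely many act nontrivially on a given vector of a smooth module. Each of them satisfies
\begin{equation}\label{eq:degree}
\sum_j(r-s_j)=k-(d_i-p)r\leq k.
\end{equation}

\begin{lem}\label{l:monomials}
Consider the monomials \eqref{eq:monomial} occurring in $S_i^{(k)}$.
\begin{enumerate}
\item[(i)] If $k<0$, each of them ends with a factor in $\fk$.
\item[(ii)] If $0\leq k\leq r$, each of them either ends with a factor in $\fk$ or has all $s_j\in[0,r]$.
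\item[(iii)] If $s=r-k\notin[0,r]$, each of them has weight at most $w(s)$. Those of weight $w(s)$ have one factor in $L_s$ and $d_i-1$ factors in $L_r$. Their contribution to $S_i^{(k)}$, read in $L_s\otimes\cO$, is $\nabla_{i,s}$.
\end{enumerate}
\end{lem}

\begin{proof}
If no factor lies in $\fk$, all the summands in \eqref{eq:degree} are nonnegative. Then $k\geq0$ and $s_j\geq r-k$ for all $j$. This proves (i) and (ii).

For (iii), note that $w(s)=k-r/2$. If all $s_j$ lie in $[0,r]$, then $k>r$ by (i), and the weight is $0<w(s)$. Suppose that some $s_j$ lies outside $[0,r]$. Put $\epsilon(u)=r-u-w(u)$. This equals $r/2$ outside $[0,r]$, is nonnegative on $[0,r]$, and vanishes only at $u=r$. By \eqref{eq:degree}, the weight of the monomial is
\[
k-(d_i-p)r-\sum_j\epsilon(s_j)\leq k-r/2.
\]
Equality holds exactly when $p=d_i$ and all factors but one lie in $L_r$. The remaining factor then lies in $L_s$. These terms belong to the principal symbol. They are obtained by evaluating \eqref{eq:symbol} at $\xi+\eta$, with $\xi\in L_{-r}$ and $\eta\in L_{-s}$, and taking the part linear in $\eta$. The result is the value of $(\nabla P_i(\xi),\eta)$ at $t=1$.
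\end{proof}

\sssec{}\label{sss:gamma}
Setting $S_i^{(k)}=0$ for all $k<0$ defines a quotient $\cZ_r$ of $\cZ$. It is the algebra of functions on the opers for which each $v_i$ has a pole of order at most $(r+1)d_i$. We have
\[
\cZ_r=\cR\otimes\cZ^+,\qquad\cR=\bC[S_i^{(k)}:0\leq k\leq r],\qquad\cZ^+=\bC[S_i^{(k)}:k>r].
\]
Let $M$ be a $\hfg$-module. By Lemma \ref{l:monomials}(i), $\cZ$ acts on $\Gamma M$ through $\cZ_r$. By Lemma \ref{l:monomials}(ii), for $0\leq k\leq r$ the element $S_i^{(k)}$ acts on $\Gamma M$ as the element $\gamma(S_i^{(k)})\in B$ formed by the terms with all $s_j\in[0,r]$. Taking $M=\bM(B)$ shows that this element is central in $B$. We obtain a homomorphism $\gamma$ from $\cR$ to the centre of $B$. By \eqref{eq:symbol} and \eqref{eq:degree},
\begin{equation}\label{eq:zero}
\gamma(S_i^{(0)})=P_i|_X\in\cO\qquad\text{if }rd_i\in\bZ.
\end{equation}
If $rd_i\notin\bZ$, then $P_i|_X=0$, and we put $S_i^{(0)}=0$.

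\ssec{A filtration on induced modules}
Let $V$ be a $B$-module. Let $F_q\bM(V)$ be the span of the vectors $b_1\cdots b_p\otimes v$, where $v\in V$ and $b_1\cdots b_p$ is a monomial of weight at most $q$ in homogeneous elements of $L_{<0}$. Then $F_q=0$ for $q<0$, and $F_0=V$. For $s,s'<0$ we have $w(s+s')<w(s)+w(s')$. Hence, by the PBW theorem,
\[
\gr\bM(V)=\Sym(L_{<0})\otimes V=\Sym_\cO(L_{<0}\otimes\cO)\otimes_\cO V.
\]
For $a\in L_s$ with $s>r$, let $\partial_a$ be the $\cO$-linear derivation of $\Sym_\cO(L_{<0}\otimes\cO)$ which sends $b\in L_{r-s}$ to $[a,b]\in L_r\subset\cO$ and kills the other graded pieces of $L_{<0}$. It acts on $\gr\bM(V)$.

\begin{lem}\label{l:filtration}
\begin{enumerate}
\item[(i)] An element $a\in L_s$ maps $F_q$ to $F_{q+w(s)}$. The induced operator on $\gr\bM(V)$ is multiplication by $a$ if $s<0$, the action of $a\in\cO$ on $V$ if $s=r$, and $\partial_a$ if $s>r$.
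\item[(ii)] Let $k>r$ and $s=r-k$. Then $S_i^{(k)}$ maps $F_q$ to $F_{q+w(s)}$ and induces multiplication by $\nabla_{i,s}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is clear for $s<0$. For $s\geq0$, we apply $a$ to $b_1\cdots b_p\otimes v$ and use induction on $p$, the case $p=0$ being clear. Write this vector as $bm$ with $b\in L_{s'}$ and $s'<0$, so that $abm=bam+[a,b]m$. The commutator lies in $L_{s+s'}$, up to a scalar when $s+s'=0$. We claim that
\[
w(s+s')\leq w(s)+w(s'),
\]
and that for $s\geq r$ equality holds only if $s+s'=r$.

If $0\leq s\leq r$, the right side is $w(s')>0$, and the left side is $w(s')-s$ or $0$. If $s>r$, the right side is $r-(s+s')$, so the difference of the two sides is the number $\epsilon(s+s')$ from the previous proof. This proves the claim. Consequently, $a$ shifts the filtration as stated. For $s\geq r$, the term $[a,b]m$ contributes to the associated graded only when $[a,b]\in L_r$, and (i) follows.

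Part (ii) follows from (i) and Lemma \ref{l:monomials}(iii).
\end{proof}

\section{Induction and invariants}

\ssec{The comparison theorem}

\sssec{}
Let $\cC$ be the category of $\hfg$-modules on which $\cZ$ acts through $\cZ_r$, and in which every vector is killed by all sufficiently long products of elements of $\fk$. It is closed under submodules and quotients, and $\Gamma M\neq0$ for every nonzero $M\in\cC$. By \S\ref{sss:gamma} and Lemma \ref{l:filtration}(i), it contains all the modules $\bM(V)$.

Put $A=B\otimes\cZ^+$. Then $\Gamma$ is a functor from $\cC$ to $A\modd$. If $N$ is an $A$-module, each $z\in\cZ^+$ defines two endomorphisms of $\bM(N)$: its action as an element of $\cZ$, and the endomorphism $\bM(z_N)$ induced by its action on $N$. Let
\[
\Phi(N)=\bM(N)\Big/\sum_z\big(z-\bM(z_N)\big)\bM(N),
\]
where $z$ runs over the generators $S_i^{(k)}$ of $\cZ^+$. By Frobenius reciprocity, $\Phi$ is left adjoint to $\Gamma$. In particular, $\Phi(V\otimes\cZ^+)=\bM(V)$ for every $B$-module $V$, and in this case the unit of the adjunction is
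\begin{equation}\label{eq:unit}
V\otimes\cZ^+\to\Gamma\bM(V),\qquad v\otimes z\mapsto z(1\otimes v).
\end{equation}

\begin{thm}\label{t:MP}
\begin{enumerate}
\item[(i)] For every $A$-module $N$, the kernel and cokernel of $N\to\Gamma\Phi(N)$ are singular.
\item[(ii)] Let $M\in\cC$. If $K$ is the kernel or the cokernel of $\Phi(\Gamma M)\to M$, then $\Gamma K$ is singular.
\end{enumerate}
\end{thm}

For the proof we fix a nonzero $f\in I$. We must show that the four $\cO$-modules in question vanish after inverting $f$.

\ssec{Elementary computations}

\sssec{}
We begin with a standard fact about filtrations.

\begin{lem}\label{l:regular}
Let $M$ be a vector space with an exhaustive increasing filtration, discretely indexed and bounded below. Let $z_1,z_2,\dots$ be a finite or countable sequence of commuting operators with $z_jF_q\subset F_{q+q_j}$, inducing operators $\bar z_j$ of degree $q_j$ on $\gr M$. Suppose that each $\bar z_j$ is injective on $\gr M/\sum_{i<j}\bar z_i\gr M$. Then, for the quotient filtration,
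\[
\gr\Big(M\Big/\sum_jz_jM\Big)=\gr M\Big/\sum_j\bar z_j\gr M.
\]
\end{lem}

\begin{proof}
Since $\bar z_1$ is injective, the symbol of $z_1m$ is $\bar z_1$ applied to the symbol of $m$. Thus $\gr(z_1M)=\bar z_1\gr M$. Induction gives the result for a finite sequence, and passing to the union gives the general case.
\end{proof}

\sssec{}
For $s\notin[0,r]$, let $T_s\subset L_s\otimes\cO_f$ be the submodule generated by those $\nabla_{i,s}$ which are defined. Every $\xi\in X$ with $f(\xi)\neq0$ is regular. By Kostant's theorem, the values of these $\nabla_{i,s}$ at $\xi$ form a basis of the centralizer of $\xi$ in $\fg(s)$. Hence $T_s$ is a direct summand, free on the $\nabla_{i,s}$, and
\[
E_s=(L_s\otimes\cO_f)/T_s
\]
is a finitely generated projective $\cO_f$-module.

For $s>r$, consider the bracket $L_s\times L_{r-s}\to L_r\subset\cO$. Its value at $\xi$ is the pairing $(\xi,[a,b])$ between $\fg(s)$ and $\fg(r-s)$. The left and right kernels of this pairing are the centralizers of $\xi$ in these two spaces. Thus the bracket induces a \emph{perfect} pairing
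\begin{equation}\label{eq:perfect}
E_s\times E_{r-s}\to\cO_f.
\end{equation}

\sssec{}
Put $E=\bigoplus_{s<0}E_s$. For an $\cO$-module $N$, let
\[
D=\Sym_{\cO_f}(E)\otimes_{\cO_f}N_f=\bigoplus_{q\geq0}D_q,
\]
graded by weight, so that $D_0=N_f$. The operators $\partial_a$ descend to $D$. We extend them $\cO_f$-linearly in $a$; then $\partial_a=0$ for $a\in T_s$.

\begin{lem}\label{l:Poincare}
\begin{enumerate}
\item[(i)] The common kernel of the $\partial_a$ on $D$ is $D_0$. Every nonzero graded subspace of $D$ which is stable under the $\partial_a$ meets $D_0$ nontrivially.
\item[(ii)] Let $q>0$, and let $c:\fk\otimes\cO_f\to D$ be an $\cO_f$-linear map such that
\[
c(L_s)\subset D_{q+w(s)},\qquad c(T_s)=0,\qquad\partial_ac(a')=\partial_{a'}c(a)
\]
for all $s>r$ and all homogeneous $a,a'\in\fk$. Then there is $y\in D_q$ with $c(a)=\partial_ay$ for all $a$.
\end{enumerate}
\end{lem}

\begin{proof}
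For each $s>r$, write the canonical element of the pairing \eqref{eq:perfect} as $\sum_\mu a_\mu\otimes b_\mu\in E_s\otimes E_{r-s}$. Summing over all $s$, we obtain the Euler operator $\Eu=\sum_\mu b_\mu\partial_{a_\mu}$, which acts by $p$ on the $p$th symmetric power. It is invertible on $D_q$ for $q>0$. This proves the first assertion of (i). For the second, take a nonzero homogeneous element of least weight in the subspace.

For (ii), put $y'=\sum_\mu b_\mu c(a_\mu)$. The sum is finite, since $c(L_s)=0$ for large $s$. It lies in $D_q$, since $w(r-s)=-w(s)$. We have
\[
\partial_ay'=c(a)+\sum_\mu b_\mu\partial_{a_\mu}c(a)=(1+\Eu)c(a).
\]
As $\partial_a\Eu=(1+\Eu)\partial_a$, we may take $y=\Eu^{-1}y'$.
\end{proof}

\ssec{Proof of Theorem \ref{t:MP}}

\sssec{The associated graded of $\Phi(N)$}
Give $\Phi(N)$ the quotient filtration from $\bM(N)$. We claim that
\begin{equation}\label{eq:gr}
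(\gr\Phi(N))_f=D.
\end{equation}
The endomorphisms $\bM(z_N)$ preserve the filtration, and $w(s)>0$ for $s<0$. By Lemma \ref{l:filtration}(ii), the commuting operators $z-\bM(z_N)$ therefore induce multiplication by the $\nabla_{i,s}$ with $s<0$. Let $Q$ be the quotient of $\Sym(L_{<0})\otimes N$ by the images of these multiplications. Then $Q$ surjects onto $\gr\Phi(N)$, and $Q_f=D$.

Choose complements to the $T_s$. This identifies $\Sym(L_{<0})\otimes N_f$ with the space of polynomials in the $\nabla_{i,s}$ with coefficients in $D$. Hence Lemma \ref{l:regular} applies to $\bM(N_f)$ and gives $\gr\Phi(N_f)=D$. The composition
\[
Q\twoheadrightarrow\gr\Phi(N)\to\gr\Phi(N_f)=D
\]
is the localization map. So the first arrow becomes bijective after inverting $f$, which proves \eqref{eq:gr}.

\sssec{The unit}
The image of $N$ in $\Phi(N)$ is $F_0\Phi(N)$. By the weight zero part of \eqref{eq:gr}, the kernel of $N\to\Phi(N)$ vanishes after inverting $f$.

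Give $\Gamma\Phi(N)$ the induced filtration, which is stable under $\cO$. Its associated graded embeds $\cO$-linearly in the common kernel of the $\partial_a$ on $\gr\Phi(N)$. By \eqref{eq:gr} and Lemma \ref{l:Poincare}(i), we have $(\gr_q\Gamma\Phi(N))_f=0$ for $q>0$. Hence $(\Gamma\Phi(N)/F_0\Phi(N))_f=0$. This proves (i).

\sssec{The kernel of the counit}
Let $M\in\cC$ and $N=\Gamma M$. The unit $N\to\Gamma\Phi(N)$ is a section of the map $\Gamma\Phi(N)\to\Gamma M=N$. So, if $K$ is the kernel of $\Phi(N)\to M$, then $\Gamma K$ is isomorphic to the cokernel of the unit. It is singular by (i).

\sssec{The cokernel of the counit}
Let $M'\subset M$ be the image of $\Phi(N)$, with the quotient filtration. Then $F_0M'=N$. The surjection $D\to(\gr M')_f$ commutes with the operators induced by $\fk$ and is bijective in weight zero. By Lemma \ref{l:Poincare}(i), it is an isomorphism.

Let $H=\{m\in M:\fk m\subset M'\}$, so that $\Gamma(M/M')=H/M'$. For $q\geq0$, put
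\[
H_q=\{m\in H: L_sm\subset F_{q+w(s)}M'\text{ for all }s>r\}.
\]
These subspaces exhaust $H$ because $M$ is smooth. We have $F_qM'\subset H_q$ and $H_0=\Gamma M\subset M'$. For $m\in H_q$ and $a\in L_s$ with $s>r$, let $c_m(a)$ be the class of $am$ in $\gr_{q+w(s)}M'$, and extend $c_m$ to $\fk\otimes\cO$ by linearity. If $q>0$ and $c_m=0$, then $m\in H_{q'}$ for some $q'<q$. The maps $c_m$ have the following three properties.

\begin{enumerate}
\item If $u\in L_r$, then $um\in H_q$ and $c_{um}=uc_m$. Indeed, $aum=uam+[a,u]m$, and $w(s+r)<w(s)$.
\item We have $\partial_ac_m(a')=\partial_{a'}c_m(a)$. Indeed, $aa'm-a'am=[a,a']m$, and $w(s+s')<w(s)+w(s')$ for $s,s'>r$.
\item We have $c_m(\nabla_{i,s})=0$ for $s>r$. Indeed, $S_i^{(r-s)}m=0$ because $M\in\cC$. By Lemma \ref{l:monomials}(i), every monomial in $S_i^{(r-s)}$ ends with a factor in $\fk$. So a monomial of weight $q'$ sends $m$ into $F_{q+q'}M'$. By Lemma \ref{l:monomials}(iii), the class of $S_i^{(r-s)}m$ in $\gr_{q+w(s)}M'$ is $c_m(\nabla_{i,s})$.
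\end{enumerate}

Lift $f$ to a noncommutative polynomial $\tilde f$ in elements of $L_r$. Let $m\in H_q$ with $q>0$. By (2), (3) and Lemma \ref{l:Poincare}(ii), the localization of $c_m$ has the form $a\mapsto\partial_ay$ with $y\in(\gr_qM')_f$. Only finitely many $s>r$ satisfy $q+w(s)\geq0$, so we can clear denominators: there are $j\geq0$ and $m'\in F_qM'$ with $f^jc_m=c_{m'}$. By (1), the vector $\tilde f^jm-m'$ lies in $H_{q'}$ for some $q'<q$.

By induction on $q$, some power of $\tilde f$ sends $m$ into $M'$. Thus $(H/M')_f=0$, which completes the proof. \qed

\ssec{Equivalences of categories}

\sssec{}
For a character $\chi$ of $\cR$, let $B_\chi$ be the quotient of $B$ by the elements $\gamma(z)-\chi(z)$, $z\in\cR$. Let $\Op_\chi\simeq\Spec\cZ^+$ be the fibre of $\Spec\cZ_r$ over $\chi$. Define $\cC_\sigma\subset\cC_\chi\subset\cC$ and $\bM(V)_\sigma$ as in the introduction. For a $B_\chi$-module $V$ and $\sigma\in\Op_\chi$, let $V_\sigma$ denote $V$ with $\cZ^+$ acting through $\sigma$. Then $\Phi(V_\sigma)=\bM(V)_\sigma$.

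We shall use Dixmier's form of Schur's lemma: a simple module over a complex algebra of countable dimension has only scalar endomorphisms.

\begin{cor}\label{c:equiv}
Suppose that $B_\chi$ has no nonzero singular module. This holds, in particular, if $(\chi(S_i^{(0)}))_i\in\fc$ is the image of a regular semisimple element. Then:
\begin{enumerate}
\item[(i)] $\Gamma$ and $\Phi$ are inverse equivalences between $\cC_\chi$ and $(B_\chi\otimes\bC[\Op_\chi])\modd$. For each $\sigma\in\Op_\chi$, they restrict to an equivalence $\cC_\sigma\simeq B_\chi\modd$.
\item[(ii)] If $V$ is a simple $B_\chi$-module, then $J\mapsto J\bM(V)$ is a bijection from the ideals of $\bC[\Op_\chi]$ to the submodules of $\bM(V)$.
\end{enumerate}
\end{cor}

\begin{proof}
In the regular semisimple case, the element $(\Delta\circ P)|_X$ of $I$ acts on every $B_\chi$-module by a nonzero scalar, by \eqref{eq:zero}. So the hypothesis holds.

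The functors $\Gamma$ and $\Phi$ preserve the indicated subcategories. For objects of these subcategories, the four singular modules of Theorem \ref{t:MP} are $B_\chi$-modules, so they vanish. Since $\Gamma$ kills no nonzero object of $\cC$, the unit and counit are isomorphisms. This proves (i). For (ii), we have $\End_B(V)=\bC$, so the $A$-submodules of $V\otimes\cZ^+$ are the subspaces $V\otimes J$ with $J$ an ideal.
\end{proof}

\sssec{}
Let $\widehat\fn=\fn\oplus t\fg[[t]]$, and let $\psi$ be a character of $\widehat\fn$ which is nonzero on all $\ell+1$ affine simple root spaces.

\begin{cor}\label{c:Whittaker}
Let $\mathbb{W}=\Ind_{\widehat\fn\oplus\bC\bone}^{\hfg}\psi$. The submodules of $\mathbb{W}$ correspond bijectively to the ideals of the image of $\cZ$ in $\End(\mathbb{W})$, which is a polynomial algebra. For every oper $\sigma$ in the spectrum of this image, $\mathbb{W}/\fm_\sigma\mathbb{W}$ is simple.
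\end{cor}

\begin{proof}
Let $h$ be the Coxeter number. Take $r=1/h$, and choose $x$ so that every simple root takes the value $1/h$ on it. Then $L_0=\fh$, and $L_r$ is the sum of the affine simple root spaces. The character $\psi$ is a point of $X$ which is a cyclic element of $\fg$, hence regular semisimple \cite{Ko1}.

We have $\mathbb{W}=\bM(V)$ with $V=B\otimes_\cO\bC_\psi\simeq\bC[\fh^*]$. On $V$, the algebra $\fh$ acts by multiplication, and each simple root vector acts by a nonzero multiple of the translation by its root. Taking differences lowers the degree of a polynomial, so every nonzero submodule contains $1$. Thus $V$ is simple, and $\cR$ acts on it by a character $\chi$ with $\chi(S_i^{(0)})=P_i(\psi)$. Now apply Corollary \ref{c:equiv}.
\end{proof}

\section{Singular modules for jet algebras}

From now on $x=0$ and $r=n-1$. Thus $B=U(\fg_n)$, $\cO=\bC[\fg]$ and $\cZ_r=\bC[\Op^{\ord_n}]$.

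\ssec{Recollections and first computations}

\sssec{}\label{sss:dictionary}
Write $\xi=\sum_k\xi_kt^k\in\fg_n$ and $P_i(\xi)=\sum_kP_i^{(k)}(\xi)t^k$. Besides the PBW filtration on $B$, we use the \emph{jet filtration}, in which $\fg t^j$ has degree $n-1-j$. For both, $\gr B=\bC[\fg_n]$, with $at^j$ giving the function $(a,\xi_{n-1-j})$. By \eqref{eq:symbol} and \eqref{eq:degree}, the element $\gamma(S_i^{(k)})$ has symbol $P_i^{(k)}$ for both filtrations, and its jet degree is $k$.

The functions $P_i^{(k)}$, $0\leq k<n$, freely generate $\bC[\fg_n]^{\fg_n}$ by \cite{RT}. Hence $\gamma:\cR\to\cZ(\fg_n)$ is an isomorphism. Moreover, $\cR=\Res_n^*\bC[\fc_n]$ by \cite[Corollary 1]{K}. Apply Theorem \ref{t:K} to the Verma modules. Since $\varpi$ is dominant, we find that $\gamma\circ\Res_n^*$ is the pullback along $\chi\mapsto\chi^-$. So, if we identify characters of $\cR$ and of $\cZ(\fg_n)$ by $\gamma$, the two meanings of $\Op_\chi$ and of $\cC_\chi$ agree. This is the only place where we use Theorem \ref{t:K}.

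\sssec{}
Write $\nabla P_i(\xi)=\sum_bg_{i,b}(\xi)\,b$, where $b$ runs over a basis of $\fg$ and $g_{i,b}\in\cO$. Put
\[
C_i=\sum_b(bt^{n-2})\,g_{i,b}\in B.
\]
This element has symbol $P_i^{(1)}$ for both filtrations.

\begin{lem}\label{l:C}
The elements $P_i\in\cO$ and $C_i$ are central in $B$. Their values at $\chi\in\fc_n$ are the $i$th coordinates $\chi_{0,i}$ of $\chi_0$ and $\chi_{1,i}$ of $\chi_1$, respectively.
\end{lem}

\begin{proof}
Both elements commute with $\fg$, by equivariance, and with $\fg t^j$ for $j\geq2$. The element $P_i$ also commutes with $\fg t$. Finally, $[at,C_i]$ is the function $\xi\mapsto([a,\nabla P_i(\xi)],\xi)$, which is zero.

By \S\ref{sss:HC}, it suffices to compute the eigenvalues on the generator $v$ of $V(\Lambda)$ for generic $\Lambda$. Let $\lambda\in\fh$ correspond to $\Lambda|_{\fh t^{n-1}}$, and assume that $\lambda$ is regular. Then $\cO v\simeq\bC[\lambda+\fn]$, and $\lambda+\fn$ is the orbit of $\lambda$ under $\exp(\ad\fn)$. So $P_iv=P_i(\lambda)v$, and $\nabla P_i$ maps $\lambda+\fn$ into $\nabla P_i(\lambda)+\fn$. Using a basis made of elements of $\fh$ and root vectors $e_\alpha$, we get
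\[
C_iv=\Lambda\big(\nabla P_i(\lambda)t^{n-2}\big)v+\sum_{\alpha>0}[e_\alpha t^{n-2},g_{i,e_\alpha}]\,v.
\]
For $n>2$ the sum vanishes. For $n=2$ it is a multiple of $v$, so it can be computed by evaluating the functions $[e_\alpha,g_{i,e_\alpha}]$ at $\lambda$. Each value is the derivative of $g_{i,e_\alpha}$ at $\lambda$ in the direction $[\lambda,e_\alpha]$, which equals $\alpha(\nabla P_i(\lambda))$ by equivariance. In both cases, the eigenvalue of $C_i$ is $(\Lambda+\rho_n)(\nabla P_i(\lambda)t^{n-2})=P_i^{(1)}(\Lambda+\rho_n)$.
\end{proof}

\sssec{}\label{sss:fibres}
We recall some facts about a fibre $Y=P^{-1}(\chi_0)$. It is a reduced and irreducible complete intersection of dimension $\nu=\dim\fg-\ell$, and a finite union of orbits \cite{Ko2}. It is a homogeneous bundle over a semisimple orbit, with fibre the nilpotent cone of a Levi subalgebra. Two properties of nilpotent cones therefore pass to $Y$.

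First, every non-regular element of $Y$ lies in the closure of an orbit of dimension $\nu-2$ \cite[\S3.10]{St}. Second, the jet scheme $Y_n$ is irreducible of dimension $n\nu$. This is Musta\c{t}\u{a}'s theorem on local complete intersections with rational singularities, which Eisenbud and Frenkel applied to the nilpotent cone in the appendix to \cite{Mu}.

\begin{lem}\label{l:orbit}
Let $V$ be a simple singular $B$-module with central character $\chi$. Then there is a non-regular orbit $\Omega\subset P^{-1}(\chi_0)$ such that the ideal of $\overline\Omega$ in $\cO$ kills $V$.
\end{lem}

\begin{proof}
If $J\subset\cO$ is a $G$-stable ideal, then $JB=BJ$, so $JV$ is either $0$ or $V$. Let $J_0$ be the ideal generated by $I$ and the $P_i-\chi_{0,i}$. A power of $J_0$ kills a nonzero vector, and hence kills $V$. The zero set of $J_0$ is a finite union of closures of non-regular orbits, with ideals $J_1,\dots,J_m$. So a power of $J_1\cdots J_m$ kills $V$. We cannot have $J_jV=V$ for all $j$, and the lemma follows.
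\end{proof}

For an orbit $\Omega$, call $c\in\bC^\ell$ a \emph{relation on $\Omega$} if $\sum_ic_i\nabla P_i$ vanishes at a point $\xi\in\Omega$. By equivariance, all the functions $\sum_ic_ig_{i,b}$ then vanish on $\overline\Omega$. The relations form the annihilator of $\operatorname{im}(dP_\xi)$. By Kostant's theorem, every non-regular orbit has a nonzero relation.

\ssec{Proof of Theorem \ref{t:support}}

\sssec{}
We know that $\cZ$ acts on $\bM(V)$ through $\bC[\Op_\chi]\simeq\cZ^+$. Suppose that $V$ is not singular, and choose $v\in V$ which is not killed by any power of $I$. For nonzero $z\in\cZ^+$, the vector $v\otimes z$ has the same property. By Theorem \ref{t:MP}(i), it is not in the kernel of \eqref{eq:unit}. Hence $\cZ^+$ acts faithfully on $\bM(V)$. Likewise, $v$ is not in the kernel of $V_\sigma\to\Phi(V_\sigma)=\bM(V)_\sigma$. This proves (i).

\sssec{}
Suppose that $V$ is simple and singular. Take $\Omega$ as in Lemma \ref{l:orbit} and a nonzero relation $c$ on it. Then $z=\sum_ic_iS_i^{(n)}$ is a nonzero linear combination of the generators of $\cZ^+$.

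Consider a monomial of $S_i^{(n)}$ with no factor in $\fk$. By \eqref{eq:degree}, either all its factors lie in $L_{\geq0}$, or it has one factor in $L_{-1}$ and $d_i-1$ factors in $L_r$. By Lemma \ref{l:monomials}(iii), for $v\in V$ we therefore have
\[
z(1\otimes v)\in\sum_bbt^{-1}\otimes\Big(\sum_ic_ig_{i,b}\Big)v+1\otimes V=1\otimes V.
\]
So $z$ restricts to an endomorphism of the simple module $V$, which must be a scalar. Since $V$ generates $\bM(V)$, the element $z$ acts on $\bM(V)$ by that scalar. This proves (ii). \qed

\ssec{Proof of Theorem \ref{t:main}}

\sssec{(b) is equivalent to (c)}
Corollary \ref{c:equiv} shows that (b) implies (c) and the final assertions of the theorem. If (b) fails, then by passing to a subquotient we find a simple singular $B_\chi$-module $V$. Choose $\sigma\in\Op_\chi$ outside the hyperplane of Theorem \ref{t:support}(ii). Then $\Phi(V_\sigma)=\bM(V)_\sigma=0$. Thus the left adjoint of $\Gamma$ kills a nonzero object, and (c) fails.

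\sssec{(a) implies (b)}
Suppose that $V$ is a simple singular $B_\chi$-module, and take $\Omega$ as in Lemma \ref{l:orbit}. For every relation $c$ on $\Omega$, the element $\sum_ic_iC_i$ kills $V$. By Lemma \ref{l:C}, we have $\sum_ic_i\chi_{1,i}=0$. Hence $\chi_1\in\operatorname{im}(dP_\xi)$ for $\xi\in\Omega$, and $\chi$ is not transversal.

\sssec{(b) implies (a)}
Suppose that $\xi\in Y=P^{-1}(\chi_0)$ is non-regular and that $\chi_1\in\operatorname{im}(dP_\xi)$. We construct a nonzero singular $B_\chi$-module.

Choose an orbit $\Omega\subset Y$ of dimension $\nu-2$ with $\xi\in\overline\Omega$, and let $J\supset I$ be the ideal of $\overline\Omega$. Let $c$ be a nonzero relation on $\Omega$, say with $c_{i_0}\neq0$. Since the relation also holds at $\xi$, we have
\begin{equation}\label{eq:relation}
\sum_ic_i\chi_{1,i}=0.
\end{equation}
Choose $g\in\cO$ which vanishes on $\overline\Omega\setminus\Omega$ but not identically on $\Omega$. Its nonvanishing locus $\Omega_g$ in $\overline\Omega$ is smooth and affine. The algebra $B$ is free over $\cO$, on the ordered monomials in a basis of $\bigoplus_{j<n-1}\fg t^j$. So, for the jet filtration, the $B$-module $V'=(B/JB)_g$ satisfies
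\[
\gr V'=\bC[\Omega_g\times\fg^{n-1}].
\]

Consider the $m=(n-1)\ell-1$ central elements
\[
C_i\quad(i\neq i_0),\qquad\gamma(S_i^{(k)})\quad(1\leq i\leq\ell,\ 2\leq k<n),
\]
and call them $z_1,\dots,z_m$. Their symbols are the corresponding functions $P_i^{(k)}$, which are homogeneous of positive jet degree. On $\Omega_g\times\fg^{n-1}$ we have $\sum_ic_iP_i^{(1)}=0$. Hence the common zero set of these symbols is the part of $Y_n$ lying over $\Omega_g$. By \S\ref{sss:fibres}, it has dimension at most $n\nu-1$. On the other hand,
\[
\dim(\Omega_g\times\fg^{n-1})=\nu-2+(n-1)(\nu+\ell)=(n\nu-1)+m.
\]
Since the graded ring $\gr V'$ is Cohen--Macaulay, the symbols form a regular sequence. By Lemma \ref{l:regular}, the module
\[
V=V'\Big/\sum_j\big(z_j-\chi(z_j)\big)V'
\]
has $\gr_0V=\bC[\Omega_g]\neq0$.

The module $V$ is killed by $J$, so it is singular. It is therefore also killed by $P_i-\chi_{0,i}$ and by $\sum_ic_iC_i$. By \eqref{eq:relation}, the element $C_{i_0}$ acts on it by $\chi_{1,i_0}$. The elements $P_i$, $C_{i_0}$ and $z_j$ generate $\cZ(\fg_n)$, because their PBW symbols are all the $P_i^{(k)}$. Thus $V$ has central character $\chi$, and (b) fails. \qed

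\ssec{Proof of Theorem \ref{t:end}}

\sssec{The universal module}
By \S\ref{sss:dictionary}, the source of the map in (i) is $B^{\mathrm{op}}\otimes\cZ^+$. Evaluation at the generator identifies $\End_{\hfg}(\bU_n)$ with $\Gamma\bU_n$, and identifies the map with the unit $A\to\Gamma\bU_n$ of \eqref{eq:unit}.

Both $A$ and $\gr\bU_n=\Sym(L_{<0})\otimes B$ are free over $\cO$. In particular, $\Gamma\bU_n$ is torsion-free over $\cO$. By Theorem \ref{t:MP}(i), inside $\operatorname{Frac}(\cO)\otimes_\cO A$ we have
\[
A\subset\Gamma\bU_n\subset\bigcap_{0\neq f\in I}A_f.
\]
The non-regular locus has codimension at least two in $\fg$, so $\bigcap_f\cO_f=\cO$. Since $A$ is free, $\bigcap_fA_f=A$. This proves (i).

\sssec{Verma modules}\label{sss:Verma}
Let $\Lambda$ be arbitrary, let $V=V(\Lambda)$ with generator $v$, and let $\lambda\in\fh$ correspond to $\Lambda|_{\fh t^{n-1}}$. For the jet filtration, the PBW theorem gives $\gr V=\bC[\lambda+\fn_n]$. The space $\lambda+\fn$ contains regular elements, so we can choose $f\in I$ which does not vanish identically on it. Then $f$ acts injectively on $\gr V$, and hence on $V$. In particular, $V$ is not singular.

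We claim that every nonzero $m\in V_f$ on which $\fb_n$ acts through $\Lambda$ is a multiple of $v$. For $a\in\fb t^j$ and $u\in B_f$, we have $(a-\Lambda(a))uv=[a,u]v$. So the operator $a-\Lambda(a)$ lowers the jet filtration of $V_f$ by $j$. On $\gr V_f=\bC[\lambda+\fn_n]_f$, it induces the vector field $\xi\mapsto[\xi,a]$. The symbol of $m$ is killed by all these vector fields.

If $\xi\in\lambda+\fn_n$ and $\xi_0$ is regular, then $[\xi_0,\fb]\subset\fn$ has dimension at least $\dim\fb-\ell$, so it equals $\fn$. By Nakayama's lemma, $[\xi,\fb_n]=\fn_n$. Thus the vector fields span the tangent space wherever $f\neq0$. The symbol of $m$ is therefore a constant. So $m$ has degree zero and lies in $\bC v$, as claimed.

\sssec{}
Since $f$ is injective on $V$, it is injective on $\gr\bM(V)=\Sym(L_{<0})\otimes V$, and hence on $\Gamma\bM(V)$. Theorem \ref{t:MP}(i) now gives inclusions of $A$-modules
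\[
V\otimes\cZ^+\subset\Gamma\bM(V)\subset V_f\otimes\cZ^+.
\]
The endomorphisms of $\bM(\Lambda)$ correspond to the vectors in $\Gamma\bM(V)$ on which $\fb_n$ acts through $\Lambda$. By the claim, these vectors form exactly $v\otimes\cZ^+$. Since $\cZ^+\simeq\bC[\Op_{\varpi(\Lambda+\rho_n)}]$, this proves (ii). \qed

\begin{thebibliography}{CGLW}

\bibitem[ALZ]{ALZ} D.~Adamovi\'c, R.~L\"u and K.~Zhao, \emph{Whittaker modules for the affine Lie algebra $A_1^{(1)}$}, Adv. Math. 289 (2016); arXiv:1409.5354.

\bibitem[BD]{BD} A.~Beilinson and V.~Drinfeld, \emph{Quantization of Hitchin's integrable system and Hecke eigensheaves}, preprint.

\bibitem[CGLW]{CGLW} H.~Chen, L.~Ge, Z.~Li and L.~Wang, \emph{Classical Whittaker modules for the affine Kac--Moody algebras $A_N^{(1)}$}, Adv. Math. 454 (2024).

\bibitem[CK]{CK} T.-H.~Chen and M.~Kamgarpour, \emph{Preservation of depth in local geometric Langlands correspondence}, arXiv:1404.0598.

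\bibitem[Fe]{Fe} R.~Fedorov, \emph{Irregular Wakimoto modules and the Casimir connection}, Selecta Math. 16 (2010).

\bibitem[FF]{FF} B.~Feigin and E.~Frenkel, \emph{Affine Kac--Moody algebras at the critical level and Gelfand--Dikii algebras}, Internat. J. Modern Phys. A 7, Suppl. 1A (1992).

\bibitem[FFT]{FFT} B.~Feigin, E.~Frenkel and V.~Toledano Laredo, \emph{Gaudin models with irregular singularities}, Adv. Math. 223 (2010); arXiv:math/0612798.

\bibitem[Fr]{Fr} E.~Frenkel, \emph{Langlands correspondence for loop groups}, Cambridge University Press, 2007.

\bibitem[FG1]{FG1} E.~Frenkel and D.~Gaitsgory, \emph{Local geometric Langlands correspondence and affine Kac--Moody algebras}, arXiv:math/0508382.

\bibitem[FG2]{FG2} E.~Frenkel and D.~Gaitsgory, \emph{Local geometric Langlands correspondence: the spherical case}, arXiv:0711.1132.

\bibitem[FG3]{FG3} E.~Frenkel and D.~Gaitsgory, \emph{D-modules on the affine flag variety and representations of affine Kac--Moody algebras}, arXiv:0712.0788.

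\bibitem[FGr]{FGr} E.~Frenkel and B.~Gross, \emph{A rigid irregular connection on the projective line}, Ann. of Math. 170 (2009); arXiv:0901.2163.

\bibitem[FGXZ]{FGXZ} V.~Futorny, X.~Guo, Y.~Xue and K.~Zhao, \emph{Smooth representations of affine Kac--Moody algebras}, arXiv:2404.03855.

\bibitem[GG]{GG} W.~L.~Gan and V.~Ginzburg, \emph{Quantization of Slodowy slices}, Int. Math. Res. Not. (2002).

\bibitem[Ge]{Ge} F.~Geoffriau, \emph{Homomorphisme de Harish-Chandra pour les alg\`ebres de Takiff g\'en\'eralis\'ees}, J. Algebra 171 (1995).

\bibitem[K]{K} M.~Kamgarpour, \emph{Compatibility of the Feigin--Frenkel Isomorphism and the Harish-Chandra Isomorphism for jet algebras}, Trans. Amer. Math. Soc. 368 (2016). Numbering refers to arXiv:1308.2995.

\bibitem[Ko1]{Ko1} B.~Kostant, \emph{The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group}, Amer. J. Math. 81 (1959).

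\bibitem[Ko2]{Ko2} B.~Kostant, \emph{Lie group representations on polynomial rings}, Amer. J. Math. 85 (1963).

\bibitem[Mu]{Mu} M.~Musta\c{t}\u{a}, \emph{Jet schemes of locally complete intersection canonical singularities}, with an appendix by D.~Eisenbud and E.~Frenkel, Invent. Math. 145 (2001).

\bibitem[RT]{RT} M.~Ra\"is and P.~Tauvel, \emph{Indice et polyn\^omes invariants pour certaines alg\`ebres de Lie}, J. Reine Angew. Math. 425 (1992).

\bibitem[Ra]{Ra} S.~Raskin, \emph{$\mathcal{W}$-algebras and Whittaker categories}, arXiv:1611.04937.

\bibitem[St]{St} R.~Steinberg, \emph{Conjugacy classes in algebraic groups}, Lecture Notes in Math. 366, Springer, 1974.

\bibitem[Su]{Su} J.~Sun, \emph{Irregular modules, quantum isomonodromy, and the irregular KZ--BPZ correspondence}, arXiv:2612.06809.

\bibitem[Wi]{Wi} B.~Wilson, \emph{Highest-weight theory for truncated current Lie algebras}, J. Algebra 336 (2011).

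\bibitem[Ya]{Ya} D.~Yang, \emph{Categorical Moy--Prasad theory}, arXiv:2104.12917.

\bibitem[Yi]{Yi} L.~Yi, \emph{An explicit local geometric Langlands for supercuspidal representations: the toral case}, arXiv:2506.13179.

\bibitem[Zh]{Zh} X.~Zhu, \emph{Frenkel--Gross' irregular connection and Heinloth--Ng\^o--Yun's are the same}, arXiv:1603.05796.

\end{thebibliography}

\end{document}
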